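\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\def\r{{\mathbb R}}
\def\e{{\mathbb E}}
\def\d{\mathrm{d}}
\def\cW{{\mathcal W}}
\def\tW{\widetilde{\mathcal W}}
\def\cM{{\mathcal M}}
\def\cS{{\mathcal S}}
\def\cY{{\mathcal Y}}
\def\fd{{\mathfrak d}}

\begin{document}

\centerline{\large\bf A short proof of the disintegration theorem}
\centerline{\large\bf for the Jacobi flow}

\bigskip\bigskip

{\leftskip=2truecm \rightskip=2truecm \small

\noindent{\slshape\bfseries Summary.} A\"id\'ekon, Hu and Shi proved that a flow of squared Bessel processes, divided by a squared Bessel process $f$ driven by the same white noise and suitably time-changed, is a Jacobi flow independent of $f$. We give a simpler proof, valid for all real parameters and all starting points, with or without killing. In the new clock, $f$ is an explicit exponential of the spatial mean of the rescaled noise, and the Jacobi flow is driven by the noise with this mean removed. The proof uses It\^o calculus and Dini's theorem. It needs no Ray--Knight theorem, no perturbed reflecting Brownian motion and no theorem of Knight on orthogonal martingales.

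}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Arrange the members of a branching population on a half-line, in such a way that the descendants of an interval form an interval, and let immigrants enter at the origin at rate $\delta$. In the diffusive limit, the right end of an interval moves as a squared Bessel process of dimension $\delta$. Varying the starting point gives the ${\rm BESQ}^\delta$ flow, which Dawson and Li \cite{DL} described by a stochastic differential equation driven by a white noise. If the population is kept at size $1$, one obtains instead a Fleming--Viot model, whose flow was studied by Bertoin and Le Gall \cite{BLG} and in \cite{DL}. Its flow lines are Jacobi, or Wright--Fisher, diffusions
$$
\d Y_t=2\sqrt{Y_t(1-Y_t)}\,\d\gamma_t+\big(\delta(1-Y_t)-\delta'Y_t\big)\d t,
$$
where $\gamma$ is a Brownian motion. Perkins' disintegration theorem \cite{Perkins} passes from the first model to the second by conditioning on the total mass. For a single flow line, see Warren and Yor \cite[Proposition 8]{WY} and Pal \cite[Theorem 4]{Pal}.

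A\"id\'ekon, Hu and Shi \cite{AHS} established a pathwise version for the entire flow. Take a ${\rm BESQ}^\delta$ flow, and a squared Bessel process $f$ of dimension $\delta+\delta'$ driven by the same noise, with $f(0)=b>0$. Let $\Theta$ be the flow whose lines are made to follow $f$ once they have met it. With $\rho$ the inverse of $x\mapsto\int_0^x\d y/f(y)$, set
\begin{equation}\label{def:Y}
\cY_{s,t}(v):=\frac{\Theta_{\rho_s,\rho_t}\big(vf(\rho_s)\big)}{f(\rho_t)},\qquad 0\le s\le t,\ v\in[0,1].
\end{equation}
Our purpose is to reprove the following result, which is Theorem I (Theorem 4.6) of \cite{AHS}.\footnote{Statement numbers and comparisons refer to the June 2023 text of \cite{AHS}.}

\bigskip
{\noindent\bf Theorem I (Theorem \ref{t:main}).} {\it For all $\delta,\delta'\in\r$, the flow $\cY$ is a ${\rm Jacobi}(\delta,\delta')$ flow independent of $f$. Each of its lines is the pathwise unique, strong solution of an equation driven by an explicit martingale measure.}
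\bigskip

In \cite{AHS}, this theorem is the starting point for the study of Brownian burglars and Bass--Burdzy flows. We do not reprove those applications; see Dremaux \cite{Dremaux} and Wang \cite{Wang} for recent work on them. Yu has since identified the dual of the Jacobi flow \cite{Yu1} and adapted the transformation \eqref{def:Y} to a self-repelling flow \cite{Yu2}.

We keep from \cite{AHS} the rescaled white noise $\tW$, the martingale measure built from it, and the use of It\^o's formula for the ratio \eqref{def:Y}. The argument becomes simpler in three places.

The first is the treatment of $f$. In \cite{AHS}, independence comes from the multidimensional Knight theorem and the strong solvability of the squared Bessel equation. The divergence of the clock is proved separately, by cases, using time reversal and scaling. Here both follow from It\^o's formula for $\log f$, which gives
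\begin{equation}\label{eq:intro}
f(\rho_t)=b\exp\big(2\beta_t+(\delta+\delta'-2)t\big),\qquad \beta_t:=\tW([0,1]\times[0,t]).
\end{equation}
Independence is then the statement that a Brownian bridge is independent of the endpoint that was subtracted to form it. Formula \eqref{eq:intro} is Lamperti's representation \cite{Lamperti}. It has been applied to the total mass of branching populations before, by Berestycki, D\"oring, Mytnik and Zambotti \cite{BDMZ} and by Siri-J\'egousse and Wences \cite{SW}.

The second is the regularity of the flow. In \cite{AHS}, it is obtained by identifying flow lines with local times of a perturbed reflecting Brownian motion, which rests on the Ray--Knight theorem of \cite{AHSRK}. We get it from the axioms of a flow and Dini's theorem. The same observation handles the lines of $\cY$ issued at a time $s>0$. These come from BESQ lines with a random starting point, a step left implicit in \cite{AHS}, where the computation is written for $s=0$.

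The third is pathwise uniqueness. The standard smoothing $\sqrt{\varepsilon^2+x^2}$ of $|x|$ and dominated convergence replace the Yamada--Watanabe test functions and Gronwall's lemma. To pass from uniqueness to strong solutions we use the classical coupling of Yamada and Watanabe \cite{YW}, which we write out.

Section \ref{s:BESQ} contains the two facts that we need on BESQ flows. Section \ref{s:transform} deals with the change of space and time, and the theorem is proved in Section \ref{s:jacobi}.

\section{The BESQ flows}\label{s:BESQ}

We write $\lambda$ for Lebesgue measure. Let $(\mathscr E_x)_{x\ge0}$ be a filtration satisfying the usual conditions and let $\cW$ be a white noise on $\r_+^2$ in this filtration. Thus, for Borel sets $A,A'$ of finite measure, $\cW(A\times[0,x])$ and $\cW(A'\times[0,x])$ are continuous martingales with mutual bracket $\lambda(A\cap A')x$. Stochastic integrals are those of Walsh \cite{Walsh}. In particular, $\int\cW([0,Z_x],\d x)$ and $\int\cW([0,Z'_x],\d x)$ have mutual bracket $\int (Z_x\wedge Z'_x)\,\d x$, and their difference has bracket $\int|Z_x-Z'_x|\,\d x$.

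Besides It\^o's formula and the maximal inequality, we use the following textbook facts on continuous local martingales started at $0$ \cite[Chapters IV and V]{RY}. Such a process converges on the event where its bracket stays bounded. A sequence of them tends to $0$ locally uniformly in probability if the brackets do. Stochastic integrals and brackets commute with continuous time changes. Finally (L\'evy's characterization), if all the mutual brackets of a family are constant multiples of time, then the family is centered Gaussian, with increments independent of the past.

Consider the equation, for a nonnegative continuous adapted process,
\begin{equation}\label{eq:BESQ}
Z_x=a+2\int_r^x\cW([0,Z_y],\d y)+\delta(x-r),\qquad x\ge r.
\end{equation}
There are two cases. In the {\it non-killed} case, $\delta>0$ and \eqref{eq:BESQ} holds for all $x\ge r$. In the {\it killed} case, $\delta<2$, the equation holds up to the first zero of $Z$, and $Z$ stays at $0$ afterwards. We fix one of the two cases for the rest of the paper. The next definition is that of \cite{AHS}, on the positive time-axis.

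\begin{definition}\label{d:BESQ}
A ${\rm BESQ}^\delta$ flow is a family of continuous paths $(\cS_{r,x}(a),\,x\ge r)$, indexed by $r,a\ge0$, such that $\cS_{r,\cdot}(a)$ solves \eqref{eq:BESQ} for each fixed $(r,a)$ and, almost surely, for all $r'\le r\le x$ and $a,a'\ge0$:
\begin{enumerate}[(i)]
\item $\cS_{r,r}(a)=a$;
\item the map $\cS_{r,x}(\cdot)$ is c\`adl\`ag;
\item $\cS_{r',r}(a')>a$ implies $\cS_{r',x}(a')\ge\cS_{r,x}(a)$, and $\cS_{r',r}(a')<a$ implies $\cS_{r',x}(a')\le\cS_{r,x}(a)$.
\end{enumerate}
\end{definition}

As in \cite[Theorem 4.6]{AHS}, such a flow is given as a hypothesis. We use nothing about it beyond this definition.

By (i)--(iii), as $a'\downarrow a$ the continuous functions $\cS_{r,\cdot}(a')$ decrease to the continuous function $\cS_{r,\cdot}(a)$. Dini's theorem shows that almost surely, for all $r$ and $a$,
\begin{equation}\label{eq:dini}
\cS_{r,\cdot}(a')\longrightarrow\cS_{r,\cdot}(a)\quad\hbox{locally uniformly as }a'\downarrow a.
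\end{equation}

\begin{lemma}\label{l:random}
Let $T$ be a finite stopping time and let $A\ge0$ be $\mathscr E_T$-measurable. Then $Z:=\cS_{T,\cdot}(A)$ solves \eqref{eq:BESQ} with $(r,a)=(T,A)$.
\end{lemma}

\noindent{\it Proof}. Let $T_n$ be the smallest multiple of $2^{-n}$ strictly above $T$, and $A_k$ the smallest multiple of $2^{-k}$ strictly above $A$. The pair $(T_n,A_k)$ takes countably many values $(r,a)$, each on an event of $\mathscr E_r$. Hence $Z^{k,n}:=\cS_{T_n,\cdot}(A_k)$ solves \eqref{eq:BESQ} from $(T_n,A_k)$.

Fix $k$. Since $A<A_k<A+2^{1-k}$ and flow lines are continuous, we have $\cS_{T,T_n}(A)<A_k<\cS_{T,T_n}(A+2^{1-k})$ for all $n$ beyond some random rank. For these $n$, (iii) gives
\begin{equation}\label{eq:sandwich}
Z_x\le Z^{k,n}_x\le\cS_{T,x}(A+2^{1-k}),\qquad x\ge T_n.
\end{equation}
By \eqref{eq:dini}, it follows that $Z^{k,n}\to Z$ locally uniformly when $n\to\infty$ and then $k\to\infty$. In particular $Z$ is adapted. The difference between the stochastic integrals for $Z$ and for $Z^{k,n}$ has bracket $\int_T^{T_n}Z_y\,\d y+\int_{T_n}^x|Z^{k,n}_y-Z_y|\,\d y$ at time $x\ge T_n$, and this tends to $0$. So \eqref{eq:BESQ} passes to the limit, which settles the non-killed case.

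In the killed case, let $\zeta$ be the first zero of $Z$. When \eqref{eq:sandwich} holds, $Z^{k,n}$ is not absorbed before $\zeta$, so the same argument gives \eqref{eq:BESQ} up to $\zeta$. By It\^o's formula, $(Z^{k,n})^{1-\delta/2}$ is a nonnegative local martingale. On $\{\zeta<\infty\}$, its value at time $\zeta\vee T_n$ tends to $0$. By the maximal inequality, its supremum after that time tends to $0$ in probability. The first inequality of \eqref{eq:sandwich} now shows that $Z$ vanishes after $\zeta$. $\Box$

\section{Space-time transformations}\label{s:transform}

Fix $\delta'\in\r$ and $b>0$, and put $\kappa:=\delta+\delta'$. Let $f$ be the solution of
\begin{equation}\label{eq:f}
f(x)=b+2\int_0^x\cW([0,f(y)],\d y)+\kappa x,
\end{equation}
considered up to its first zero $\fd\in(0,\infty]$. For $x<\fd$, set $\eta(x):=\int_0^x\d y/f(y)$. It\^o's formula reads
\begin{equation}\label{eq:log}
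\log f(x)=\log b+2N_x+(\kappa-2)\eta(x),\qquad N_x:=\int_0^x\frac{\cW([0,f(y)],\d y)}{f(y)},
\end{equation}
and $\langle N\rangle=\eta$.

\begin{lemma}\label{l:clock}
Almost surely, $\eta(\fd-)=\infty$.
\end{lemma}

\noindent{\it Proof}. On $\{\eta(\fd-)<\infty\}$ the local martingale $N$ converges, so $f$ has a finite positive limit at $\fd$ by \eqref{eq:log}. If $\fd<\infty$, this contradicts $f(\fd)=0$. If $\fd=\infty$, it contradicts $\int_0^\infty\d y/f(y)<\infty$. $\Box$

\bigskip

Therefore $\rho:=\eta^{-1}$ is a continuous time change from $\r_+$ onto $[0,\fd)$. Write $F_t:=f(\rho_t)$, so that $\d\rho_t=F_t\,\d t$. In the filtration $(\mathscr E_{\rho_t})_{t\ge0}$, define
\begin{align}
\tW(A\times[0,t])&:=\int_0^{\rho_t}\frac{\cW(f(x)A,\d x)}{f(x)},\qquad \beta_t:=\tW([0,1]\times[0,t]),\label{def:tW}\\
\cM(A\times[0,t])&:=\tW(A\times[0,t])-\lambda(A\cap[0,1])\,\beta_t.\label{def:M}
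\end{align}
We say that a continuous martingale measure has {\it covariance $Q$} if the mutual bracket associated with $A$ and $A'$ is $Q(A,A')\,t$, where
$$
Q(A,A'):=\lambda(A\cap A')-\lambda(A\cap[0,1])\,\lambda(A'\cap[0,1]).
$$

\begin{proposition}\label{p:noise}
The martingale measure $\tW$ is a white noise, and
\begin{equation}\label{eq:F}
F_t=b\exp\big(2\beta_t+(\kappa-2)t\big).
\end{equation}
The martingale measure $\cM$ has covariance $Q$ and is independent of $f$.
\end{proposition}

\noindent{\it Proof}. The mutual bracket of \eqref{def:tW} for $A$ and $A'$ is $\int_0^{\rho_t}\lambda(A\cap A')\,\d x/f(x)=\lambda(A\cap A')\,t$, so $\tW$ is a white noise. Since $N_{\rho_t}=\beta_t$, formula \eqref{eq:F} is \eqref{eq:log} at $x=\rho_t$. By bilinearity, $\cM$ has covariance $Q$ and has zero bracket with $\beta$. Thus $\cM$ and $\beta$ are jointly Gaussian and uncorrelated, hence independent. Finally $f$ is a function of $\beta$, by \eqref{eq:F} and the identity $f(\int_0^tF_r\,\d r)=F_t$. $\Box$

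\begin{lemma}\label{l:change}
Let $s\ge 0$, let $(Z_x,\,x\ge\rho_s)$ be nonnegative, continuous and adapted, and put $U_t:=Z_{\rho_t}/F_t$. Then
$$
\int_{\rho_s}^{\rho_t}\cW([0,Z_x],\d x)=\int_s^tF_r\,\tW([0,U_r],\d r),\qquad t\ge s.
$$
\end{lemma}

\noindent{\it Proof}. For a predictable step process $V\ge0$ with countably many values, \eqref{def:tW} gives
$$
\int_{\rho_s}^{\rho_t}\frac{\cW([0,f(x)V_{\eta(x)}],\d x)}{f(x)}=\int_s^t\tW([0,V_r],\d r).
$$
Replacing $V$ by $U$ changes each side by a local martingale with bracket $\int_s^t|U_r-V_r|\,\d r$. By approximation, the identity holds for $U$. It remains to integrate $F$ against both sides. $\Box$

\section{Jacobi flows}\label{s:jacobi}

Let $\cM$ be, for the moment, any martingale measure with covariance $Q$. Given $s\ge0$ and $v\in[0,1]$, the {\it Jacobi equation} for a continuous adapted process $Y$ with values in $[0,1]$ is
\begin{equation}\label{eq:jacobi}
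Y_t=v+2\int_s^{t\wedge\sigma}\cM([0,Y_r],\d r)+\int_s^{t\wedge\sigma}\big(\delta(1-Y_r)-\delta'Y_r\big)\d r,\qquad t\ge s.
\end{equation}
Here $\sigma$ is the first time in $[s,\infty)$ at which $Y$ belongs to $\{1\}$ in the non-killed case, and to $\{0,1\}$ in the killed case. Note that the drift equals $\delta-\kappa Y_r$. A solution is {\it strong} if each $Y_t$ is measurable, up to null sets, with respect to the increments of $\cM$ over $[s,t]$.

\begin{proposition}\label{p:unique}
Pathwise uniqueness holds for \eqref{eq:jacobi}, and every solution is strong.
\end{proposition}

\noindent{\it Proof}. Let $Y,Y'$ be two solutions in a common filtration, and let $\tau$ be the smaller of their absorption times. The factor $e^{\kappa t}$ removes the drift of $Y-Y'$, so $D_t:=e^{\kappa(t\wedge\tau)}(Y-Y')_{t\wedge\tau}$ is a martingale with $D_s=0$, bounded on bounded intervals. Since $Q(A,A)\le\lambda(A)$, we have $\d\langle D\rangle_t\le4e^{\kappa t}|D_t|\,\d t$. It\^o's formula gives
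$$
\e|D_t|\le\e\sqrt{\varepsilon^2+D_t^2}\le\varepsilon+2\int_s^te^{\kappa r}\,\e\bigg[\frac{\varepsilon^2|D_r|}{(\varepsilon^2+D_r^2)^{3/2}}\bigg]\d r.
$$
The fraction is at most $1$, and it tends to $0$ as $\varepsilon\downarrow0$ whatever the value of $D_r$. Hence $D\equiv0$. The two solutions agree up to $\tau$, so they are absorbed together and $Y=Y'$.

Now let $Y$ be any solution. Let $m$ be the family of processes $\cM([0,q]\times[s,\cdot])$, for rational $q\in[0,1]$. A subscript $\le t$ denotes the path up to time $t$. Enlarge the probability space with a process $Y'$ which, given $m$, is an independent copy of $Y$. The increments of $m$ after $t$ are independent of $(m,Y)_{\le t}$, so the conditional law of $Y_{\le t}$ given $m$ depends only on $m_{\le t}$. The same is then true of $(Y,Y')_{\le t}$, so those increments are independent of $(m,Y,Y')_{\le t}$. Thus $\cM$, restricted to $[0,1]\times[s,\infty)$, is a martingale measure in the filtration of $(m,Y,Y')$. Since $(m,Y')$ has the law of $(m,Y)$, both processes solve \eqref{eq:jacobi}, and $Y=Y'$. The conditional law of $Y_{\le t}$ given $m$ is therefore a Dirac mass, located at a function of $m_{\le t}$. $\Box$

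\begin{definition}\label{d:jacobi}
A ${\rm Jacobi}(\delta,\delta')$ flow on the positive time-axis is a family of continuous paths $(\cY_{s,t}(v),\,t\ge s)$, indexed by $s\ge0$ and $v\in[0,1]$, such that $\cY_{s,\cdot}(v)$ solves \eqref{eq:jacobi} for each fixed $(s,v)$ and, almost surely, for all $s'\le s\le t\le t'$ and $v,v'\in[0,1]$:
\begin{enumerate}[(i)]
\item $\cY_{s,s}(v)=v$;
\item the map $\cY_{s,t}(\cdot)$ is c\`adl\`ag on $[0,1)$;
\item $\cY_{s',s}(v')>v$ implies $\cY_{s',t}(v')\ge\cY_{s,t}(v)$;
\item $\cY_{s,t}(v)=1$ implies $\cY_{s,t'}(v)=1$.
\end{enumerate}
\end{definition}

Let $\cS$ be a ${\rm BESQ}^\delta$ flow and let $f$ be as in \eqref{eq:f}. For $r<\fd$ and $a\in[0,f(r)]$, define $\Theta_{r,\cdot}(a)$ on $[r,\fd)$ to be $\cS_{r,\cdot}(a)$ up to its first meeting with $f$, and $f$ from then on. This is the ${\rm BESQ}^{\delta,\delta'}_b$ flow of \cite{AHS}. By Lemma \ref{l:clock}, formula \eqref{def:Y} defines $\cY_{s,t}(v)$ for all $0\le s\le t<\infty$.

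\begin{theorem}\label{t:main}
Let $\delta,\delta'\in\r$ and $b>0$. The family $\cY$ of \eqref{def:Y} is a ${\rm Jacobi}(\delta,\delta')$ flow on the positive time-axis, killed if $\cS$ is killed. For all $s\ge0$ and $v\in[0,1]$, the process $\cY_{s,\cdot}(v)$ is the pathwise unique solution of \eqref{eq:jacobi} driven by the martingale measure \eqref{def:M}, and this solution is strong. Moreover, $\cY$ is independent of $f$.
\end{theorem}

\noindent{\it Proof}. We begin with the regularity conditions. Continuity, (i) and (iv) hold by construction. The change of variables in \eqref{def:Y} is continuous and preserves order, so it suffices to check (ii) and (iii) for $\Theta$.

For (iii), suppose that one line of $\Theta$ is strictly above another at a time $r$ when one of the two starts. If the upper line has already met $f$, it equals $f$ from then on and stays on top. Otherwise, Definition \ref{d:BESQ} (iii) orders the two underlying lines of $\cS$ after $r$. The upper one then meets $f$ no later than the lower one, and the order is preserved.

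In particular $\Theta_{r,x}(\cdot)$ is nondecreasing, so (ii) reduces to right-continuity at each $a<f(r)$. If $\Theta_{r,x}(a)=f(x)$, this follows from monotonicity. If not, $\cS_{r,\cdot}(a)<f$ on $[r,x]$. By \eqref{eq:dini}, the same holds for $a'>a$ close to $a$, and then $\Theta_{r,x}(a')=\cS_{r,x}(a')\to\Theta_{r,x}(a)$.

We turn to the equation. Fix $(s,v)$, and set $Z:=\cS_{\rho_s,\cdot}(vF_s)$ and $U_t:=Z_{\rho_t}/F_t$. By Lemma \ref{l:random}, $Z$ solves \eqref{eq:BESQ}, and in the killed case it stays at $0$ after its first zero. Hence $\cY_{s,t}(v)=U_{t\wedge\sigma}$, where $\sigma$ is the time at which $U$ reaches the absorbing set. Before $\sigma$, Lemma \ref{l:change} and \eqref{eq:F} give
$$
\d(Z_{\rho_t})=F_t\big(2\tW([0,U_t],\d t)+\delta\,\d t\big),\qquad
\d\Big(\frac1{F_t}\Big)=\frac1{F_t}\big(-2\,\d\beta_t+(4-\kappa)\,\d t\big).
$$
As $U_t\le1$, the mutual bracket of these two processes has differential $-4U_t\,\d t$. By the product rule and \eqref{def:M},
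$$
\d U_t=2\tW([0,U_t],\d t)-2U_t\,\d\beta_t+(\delta-\kappa U_t)\,\d t
=2\cM([0,U_t],\d t)+(\delta-\kappa U_t)\,\d t,
$$
which is \eqref{eq:jacobi}.

By Proposition \ref{p:unique}, this solution is pathwise unique and strong. Every $\cY_{s,t}(v)$ is thus a measurable function of $\cM$, and $\cM$ is independent of $f$ by Proposition \ref{p:noise}. $\Box$

\bigskip

\noindent{\bf Remarks}. (i) The independence also covers the exceptional flow lines. The argument for (iii) above shows that $\cY$ satisfies both implications of Definition \ref{d:BESQ} (iii). The pathwise bound \eqref{eq:sandwich} therefore applies to $\cY$. Almost surely, it expresses all the lines of $\cY$ at once as limits of the countably many lines issued from dyadic points.

(ii) One may take for $\cS$ a local time flow of the perturbed reflecting Brownian motion, whose white noise is built from a Brownian motion in \cite{AHSRK}. Theorem \ref{t:main} then gives the pathwise construction of Jacobi flows of \cite[Corollary 4.7]{AHS}.

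\end{document}
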